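\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\enq}{\end{equation}}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\pp}{{\bf p}}
\newcommand{\DD}{\boldsymbol{\Delta}}
\newcommand{\qj}{\mathsf{j}}
\newcommand{\qk}{\mathsf{k}}

\begin{document}

\title{Spin defects in four to six dimensions: Sharp thresholds for coherence defects in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine which topological charges the localized rank singularities of a
spinor correlation matrix can carry in up to six dimensions, and how many
independent condensates each charge requires. For a block with $n$ rows and at
least $n$ columns, the integer charges in $\pi_1$, $\pi_3$ and $\pi_5$ require
exactly $n+1$, $n+2$ and $n+3$ condensates, and the $Z_2$ charges in $\pi_4$
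and $\pi_5$ require exactly $n+2$. Explicit states attain every threshold. Three
colliding condensates in a plane, or four in space, produce point defects in four
or six dimensions, whose ideal-gas trajectories are found in closed form.
Collisions of more condensates can produce every knotted coherence vortex.
\end{abstract}
\maketitle

A correlation function can have phase singularities that leave no trace in the
intensity. Such coherence vortices were introduced in optics \cite{gbur2003} and
later considered for matter waves \cite{simula2011}. Since the function depends
on two points, they live in up to six dimensions. Lundh \cite{lundh2012} proposed
to exploit this in Bose-Einstein condensates (BECs). He simulated vortex sheets
made by two colliding BECs, and suggested that spinor gases could host defects
governed by the homotopy groups $\pi_3$, $\pi_4$ and $\pi_5$. He left their
classification open and gave no example. Tensorial coherence defects were also
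anticipated in Refs.~\cite{simplices,paganin2019}.

Optical experiments have since produced knots and hopfions in three-dimensional
slices of correlation functions \cite{wang2025,zhou2026a,zhou2026b}. Closest to
the present work, Kam {\it et al.} \cite{kam2026} built two-dimensional skyrmions
in the density matrix of a one-dimensional field, and found numerically that
$|Q|+1$ modes suffice for charge $Q$. To my knowledge, the higher defects have
been neither classified nor constructed.

A list of homotopy groups does not settle the matter. A few BECs supply only a
few functions of three variables, and these cannot make an arbitrary function of
six. The aim of this paper is to find exactly which charges survive this
restriction (Theorem 1). I then show that the simplest $\pi_3$ and $\pi_5$
defects arise in collisions of the least possible number of BECs (Theorem 2),
and that larger collisions produce all the others (Theorem 3). All results are
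analytical.

{\it System.} --
Consider a gas in $D\le3$ dimensions with spin states $a,b$ and correlation matrix
\beq
g_{ab}(\rr,\rr')=\langle\psi_a^\dagger(\rr)\psi_b(\rr')\rangle
=\sum_{\alpha=1}^M\Psi^*_{\alpha a}(\rr)\Psi_{\alpha b}(\rr').
\label{g}
\enq
Any state with at most $M$ occupied natural orbitals has this form. Conversely,
any $M$ spinor functions $\Psi_\alpha$ give Eq.~(\ref{g}) when they are occupied
by independent BECs with random phases $\Theta_\alpha$. The orbitals are assumed
continuous.

Select $n$ spin states at $\rr$ and $n+d$ at $\rr'$. By Hermiticity we may take
$d\ge0$, and the full matrix has $d=0$. The selected block is
\beq
G(\rr,\rr')=A(\rr)^\dagger A'(\rr'),
\enq
where $A$ and $A'$ are the $M\times n$ and $M\times(n+d)$ matrices with entries
$\Psi_{\alpha a}$. The local spin density matrices are $\rho=A^\dagger A$ and
$\rho'=A'^\dagger A'$.

{\it Topological defects.} --
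The only property of the matrix $G$ that is unchanged by independent linear
changes of basis at the two points is its rank. Matrices of rank at most $n-2$
have real codimension at least eight, so no sphere of dimension five or less can
link them. The relevant singularity is therefore
$\operatorname{rank}G<n$. It means that some spin state at $\rr$ is incoherent
with all the selected states at $\rr'$. For $n=1$ and $d=0$ it is the usual
coherence vortex. The regular matrices form a space
$V_{n,d}\simeq U(n+d)/U(d)$.

A localized defect involves $\rr$ in one region and $\rr'$ in another. Let $B$ and
$B'$ be disjoint compact convex cells of dimensions $q$ and $q'$, with
$1\le q,q'\le D$. The boundary of the {\it box} $B\times B'$ is a sphere of
dimension $k=q+q'-1$. Call the box {\it admissible} if $G$ has rank $n$ on this
sphere, $\rho$ is invertible on $B$, and $\rho'$ is invertible on $B'$. The last
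two conditions say that the defect is not a singularity of the local spin
densities. For $d=0$ they follow from the first, because the boundary projects
onto all of $B$ and all of $B'$.

The {\it charge} of an admissible box is the class of the boundary map in
$\pi_k(V_{n,d})$. It is conserved as long as no singularity reaches the boundary,
and a nonzero charge forces a singularity inside.

\begin{table}[b]
\caption{All nonzero groups $\pi_k(V_{n,d})$ with $1\le k\le5$. The groups are
standard \cite{topology}. The last column is the content of Theorem 1.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$d$ & $n$ & $k$ & Group & Least $M$\\ \hline
0 & $\ge1$ & 1 & $Z$ & $n+1$\\
0 & $\ge2$ & 3 & $Z$ & $n+2$\\
0 & $2$ & 4, 5 & $Z_2$ & $4$\\
0 & $\ge3$ & 5 & $Z$ & $n+3$\\
1 & $\ge1$ & 3 & $Z$ & $n+2$\\
1 & $1$ & 4, 5 & $Z_2$ & $3$\\
1 & $\ge2$ & 5 & $Z$ & $n+3$\\
2 & $\ge1$ & 5 & $Z$ & $n+3$
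\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent
{\bf Theorem 1.} {\it Fix a box and a row of Table~\ref{tab} with the same $k$.
A state making the box admissible with nonzero charge exists if and only if}
\beq
M\ge
\begin{cases}
n+j, & \text{for the group } Z,\ k=2j-1,\\
n+2, & \text{for the group } Z_2.
\end{cases}
\label{threshold}
\enq
{\it At the threshold, every element of the group occurs.}
\medskip

Thus the full correlation matrix of a spin-1 gas needs five BECs for a $\pi_3$
charge and six for a $\pi_5$ charge. That of a two-component gas acquires its
$\pi_3$, $\pi_4$ and $\pi_5$ charges together, at four.

The proof uses three standard facts \cite{topology}. First, $G\mapsto G\oplus1$
is an isomorphism on each group $Z$ in the table. Second, each row of a generator
of $\pi_5(U(3))$ is a map $S^5\to S^5$ of degree $\pm2$. Third, if $\eta$ denotes
the Hopf map $S^3\to S^2$ and its suspensions, then $\eta$ generates
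$\pi_4(S^3)$ and $\pi_5(S^4)$, and $\eta\circ\eta\ne0$ in $\pi_6(S^4)$.
Note also that the box is contractible. Multiplying $G$ by matrices that are
invertible throughout the box therefore leaves the charge unchanged.

{\it Proof of necessity.} Put $m=M-n-d$, which is nonnegative by admissibility.
If $m=0$, then $A'$ is invertible and $G$ is regular on the whole box.
Otherwise, let the columns of $C(\rr)$ and $C'(\rr')$ be orthonormal bases for the
orthogonal complements of the ranges of $A$ and $A'$. They can be chosen
continuously because the cells are contractible. The $(n+m)\times M$ matrix
$N=(A\;\,C')^\dagger$ obeys
\beq
N(A'\;\,C')=\begin{pmatrix}G&*\\0&1_m\end{pmatrix},\quad
N(A\;\,C)=\begin{pmatrix}\rho&0\\ *&\tilde G\end{pmatrix},
\label{dual}
\enq
where $\tilde G=C'^\dagger C$ is $m\times(m+d)$. The matrices $(A'\;\,C')$,
$(A\;\,C)$ and $\rho$ are invertible on the box, so $\tilde G$ has full rank on the
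boundary. The starred blocks can be scaled to zero without loss of rank. Hence
$G\oplus1_m$ is homotopic to $1_n\oplus\tilde G$ on the boundary.

If $M<n+j$, then $m+d<j$, and the table shows that $\pi_{2j-1}(V_{m,d})$ is
finite. The integer charge of $G\oplus1_m$ then has finite order. It vanishes,
and so does that of $G$.

For the $Z_2$ charges, the only case left is $n=2$, $d=0$, $M=3$. Fix
$\rr_0\in\partial B$ and $\rr_0'\in\partial B'$, and set $G_0=G(\rr_0,\rr_0')$.
The matrix $P=A'(\rr_0')G_0^{-1}A(\rr_0)^\dagger$ is an idempotent of rank two,
so $1-P$ has rank one. Moreover,
\beq
G=LR+A^\dagger(1-P)A',
\enq
with $L=G(\rr,\rr_0')G_0^{-1}$ and $R=G(\rr_0,\rr')$. These factors involve only
boundary points, so they are invertible on the box. Thus $G$ has the charge of
$1+x(\rr)y(\rr')$, for some column $x$ and row $y$ in $\mathbb C^2$.

Since $q\le3<4$, an arbitrarily small change makes $x$ nowhere zero. In the basis
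$x$, $(-x_2^*,x_1^*)^T$, the matrix $1+xy$ is triangular with diagonal $(1+yx,1)$.
Its charge therefore comes from a map into $\mathbb C\setminus\{0\}$, and is zero
for $k=4,5$. $\square$

{\it Proof of sufficiency.} Let $s$ be the smallest $n$ in the given row of the
table. It is enough to represent each class in $\pi_k(V_{s,d})$ by an
{\it additive} function $X(\rr)+Y(\rr')$. Indeed, the choice
\beq
A^\dagger=(X\;\;1_s)\ \text{on }B,\qquad
A'=\begin{pmatrix}1_{s+d}\\Y\end{pmatrix}\ \text{on }B'
\label{additive}
\enq
is admissible, gives $G=X+Y$, and uses $2s+d$ orbitals. Adding $n-s$ orbitals
that are constant on each cell gives $G\oplus1_{n-s}$. The total, $n+s+d$, equals
the threshold (\ref{threshold}) in every row.

As the cells are disjoint, these orbitals extend to all of space, and they can be
smoothed without changing the charge. Separate homeomorphisms of the cells, and
exchange of the two variables, preserve additivity. We may thus choose convenient
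cells. There are three constructions.

(i) {\it Integer charges with $s=1$.} Here $q+q'=2(d+1)$. With the cells centered
at zero in their own coordinates, a real-linear isomorphism
$\mathbb R^q\times\mathbb R^{q'}\to\mathbb C^{d+1}$ is additive and has charge
$\pm1$. If one cell has dimension at least two, composing with a self-map of that
cell of boundary degree $Q$ multiplies any charge by $Q$. For $q=q'=1$, use
$e^{iQz}+z'$ on $[0,2\pi]\times[0,2]$.

(ii) {\it The $Z_2$ charges.} Identify $V_{1,1}$ with the nonzero quaternions,
with units $i,\qj,\qk$. Let $B'=\{|\zeta'|\le2,\ |z'|\le1\}$, with $\zeta'$
complex and $z'$ real. Let $\xi=(\zeta,z)$ map $B$ to the sphere
$|\zeta|^2+z^2=1$ and send $\partial B$ to $(0,1)$. Define
\beq
f=1-uv,\quad u=(1+\qj z)\zeta,\quad v=\zeta'(1+\qk z').
\label{f}
\enq
Multiplying on the left by $(1+\qj z)^{-1}$ and on the right by
$(1+\qk z')^{-1}$ gives
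\beq
\frac{1+izz'-\qj z-\qk z'}{(1+z^2)(1+z'^2)}-\zeta\zeta'.
\enq
Interpolate linearly from this function to
\beq
\Phi=1-\zeta\zeta'-\qj z-\qk z'.
\enq
The zeros remain at $z=z'=0$, $\zeta\zeta'=1$, which is inside the box. So $f$ and
$\Phi$ have the same charge.

For $k=4$, let $B$ be the disk $|w|\le2$ and take the degree-one map
$\zeta=\sin(\pi|w|/2)\,w/|w|$, $z=-\cos(\pi|w|/2)$. Interpolating $\xi$ to
$(w,|w|^2-1)$ does not move the zeros. In components, $\Phi$ is then
$(1-w\zeta',\,1-|w|^2,\,-z')$. Now interpolate the second $1$ to $|\zeta'|^2$, and
afterwards the first $1$ to zero. All zeros stay at $|w|=|\zeta'|\le1$, $z'=0$.
The result, $(-w\zeta',\,|\zeta'|^2-|w|^2,\,-z')$, is the suspended Hopf map, so
the charge is nonzero.

For $k=5$, let $\xi$ be the Hopf map on $B/\partial B=S^3$. Collapse all
quaternions outside a small ball around zero to a point. Then $\Phi$ induces a map
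\beq
\hat\Phi:\ S^2\wedge(B'/\partial B')=S^5\to S^4 .
\enq
For either choice of $\xi$, the suspension of the charge is
$\hat\Phi\circ(\xi\wedge{\rm id})$. The case $k=4$ shows that $\hat\Phi=\eta$.
For $k=5$ we therefore get $\eta\circ\eta\ne0$.

It remains to make $f$ additive. Each of $u$ and $v$ vanishes whenever its complex
part does, so $1-u\qj$ and $v-\qj$ never vanish. Since
$f=(1-u\qj)-u(v-\qj)$,
\beq
(1-u\qj)^{-1}f\,(v-\qj)^{-1}=(v-\qj)^{-1}-(1-u\qj)^{-1}u,
\enq
which is additive. The $k=4$ example is closely related to the linked spheres of
Fenn and Rolfsen \cite{fenn1986}.

Writing quaternions as complex $2\times2$ matrices preserves additivity, and
$SU(2)\subset U(2)$ is an isomorphism on $\pi_k$ for $k\ge2$. Together with (i),
this settles the rows with $s=2$ and $d=0$.

(iii) {\it The remaining $\pi_5$ charges.} Take $B=\{|\zeta|\le3,\ |z|\le\pi\}$ and
$B'=\{|\zeta'|\le3,\ 0\le z'\le3\}$. With $\omega=e^{iz}-z'$ and
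$F=e^{-2iz}+z'$, the matrix
\beq
G=\begin{pmatrix}
\zeta^{*2}/4&-\omega&\zeta'\\
\omega&\zeta'^{*2}/4&-\zeta\\
-\zeta'&\zeta&F/4
\end{pmatrix}
\label{three}
\enq
is additive. Its symmetric-plus-antisymmetric form is modeled on a known,
nonadditive generator of $\pi_5(SU(3))$ \cite{puttmann2003}. Expansion gives
\beq
4\det G=|\zeta|^4+|\zeta'|^4+\omega^2F+\zeta^{*2}\zeta'^{*2}F/16 .
\enq
Since $|F|\le4$, it follows that
\beq
{\rm Re}\,(4\det G)\ge\tfrac78\left(|\zeta|^4+|\zeta'|^4\right)
+{\rm Re}\,(\omega^2F).
\enq
If $|\zeta|=3$ or $|\zeta'|=3$, this is positive, because
$|\omega^2F|\le64<\tfrac78\cdot81$. On the rest of the boundary, $(z,z')$ lies on
the rim of its rectangle. There $\omega^2F$ equals $1$ at $z'=0$ and $(1+z')^3$ at
$z=\pm\pi$. At $z'=3$ its argument is at most $3\arcsin\frac13<\pi/2$ in modulus.
Hence $G$ is invertible on the whole boundary.

The first row of $G$ is a product of three planar maps, in the variables $\zeta$,
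$(z,z')$ and $\zeta'$. Their winding numbers are $-2$, $\pm1$ and $1$, so the row
has degree $\pm2$ and $G$ generates $\pi_5(V_{3,0})$. Deleting a row gives a
generator of $\pi_5(V_{2,1})$, since $U(3)\to U(3)/U(1)$ has circle fibers.
Multiples follow as in (i). This exhausts the table. $\square$

Reference~\cite{lundh2012} points to the groups $\pi_{3,4,5}(SO(3))=Z,Z_2,Z_2$ of
a ferromagnetic spin-1 BEC. A single BEC realizes none of them on a box. Its
correlation matrix is $\Psi_a^*(\rr)\Psi_b(\rr')$. If $\Psi$ lies in the
ground-state manifold at both points of every boundary pair, it does so on all of
$B$ and $B'$, and the boundary map extends inside. By Theorem 1, the same three
groups first appear with three independent BECs, in a $1\times2$ block.

{\it Creation.} --
The states above have designed spin textures, but point defects can be made
without any. Take $D=2$ or $3$, and extend the collision of
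Ref.~\cite{lundh2012} to $D+1$ independent BECs in distinct spin states
$\alpha=0,\dots,D$. In oscillator units they obey
\beq
i\partial_t\Psi_\alpha=\Big[-\tfrac12\nabla^2+V_\alpha
+\sum_\beta U_{\alpha\beta}|\Psi_\beta|^2\Big]\Psi_\alpha ,
\label{gp}
\enq
with $U_{\alpha\beta}\ge0$. The random phases drop out of the interaction, so the
form (\ref{g}) is preserved. The BECs start in the positive ground state of the
traps $V_\alpha=|\rr-\rr_\alpha|^2/2$, whose centers span a triangle or a
tetrahedron. A triangular arrangement is known to produce ordinary vortices by
interference \cite{scherer2007}.

The clouds are set in motion, and at time $t$ a short uniform pulse applies a
unitary spin rotation $T$, so that $\Psi_{\alpha a}=T_{a\alpha}\Psi_\alpha$. Assume
that rows $0$ and $1$ of $T$ have no zero entries. We observe the $1\times D$ block
\beq
G_b=g_{1b}=\sum_\alpha T^*_{1\alpha}T_{b\alpha}\lambda_\alpha,\qquad b=1,\dots,D,
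\enq
where $\lambda_\alpha=\Psi_\alpha^*(\rr)\Psi_\alpha(\rr')$. Where all the
$\Psi_\alpha$ are nonzero, $\rho$ and $\rho'$ are invertible. By unitarity, $G$
vanishes there exactly when $T^*_{1\alpha}\lambda_\alpha\propto T^*_{0\alpha}$,
that is, when
\beq
\frac{\lambda_\alpha}{\lambda_0}=\kappa_\alpha\equiv
\frac{T^*_{0\alpha}T^*_{10}}{T^*_{1\alpha}T^*_{00}},\qquad\alpha=1,\dots,D.
\label{motion}
\enq
These $2D$ real equations locate the defects at any time and interaction strength.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that before the pulse, up to constant phases,
$\Psi_\alpha=f_\alpha e^{i\pp_\alpha\cdot\rr}$ with smooth $f_\alpha>0$ and}
\beq
\ln f_\alpha=-\tfrac12|\rr-\xx_\alpha|^2+o(|\rr|),\qquad|\rr|\to\infty .
\label{tail}
\enq
{\it Let the $\xx_\alpha$ and the $\pp_\alpha$ each be affinely independent. Then
the zeros of $G$ lie at the separations $\rr'-\rr=\DD_\ell$, $\ell\in Z^D$, given by}
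\beq
(\pp_\alpha-\pp_0)\cdot\DD_\ell=\arg\kappa_\alpha+2\pi\ell_\alpha .
\enq
{\it For each $\ell$ they form a nonempty compact set of total charge $\pm1$ in
$\pi_{2D-1}(S^{2D-1})$, with a sign independent of $\ell$. For almost all values of
the moduli $|\kappa_\alpha|$, each such set consists of finitely many
nondegenerate points.}
\medskip

{\it Proof.} The separations follow from the phase of Eq.~(\ref{motion}). Fix
$\ell$, set $a_\alpha=\ln(f_\alpha/f_0)$, and define
\begin{align}
w_\alpha={}&a_\alpha(\rr)+a_\alpha(\rr')-\ln|\kappa_\alpha|\nonumber\\
&+i(\pp_\alpha-\pp_0)\cdot(\rr'-\rr-\DD_\ell).
\end{align}
Then
\beq
G_b=\lambda_0\sum_{\alpha\ge1}T_{b\alpha}T^*_{1\alpha}\kappa_\alpha
\left(e^{w_\alpha}-1\right).
\enq
The matrix $(T_{b\alpha})_{b,\alpha\ge1}$ has a determinant of modulus
$|T_{00}|\ne0$. On the convex region $|{\rm Im}\,w_\alpha|<\pi$, the factors
$(e^{w_\alpha}-1)/w_\alpha$ are nonzero. There $G$ is an invertible complex matrix
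times $w$, so the two have the same zeros and the same degree.

By Eq.~(\ref{tail}), $w$ differs by $o(|\rr|+|\rr'|)$ from the invertible
real-linear map
\beq
(\xx_\alpha-\xx_0)\cdot(\rr+\rr')+i(\pp_\alpha-\pp_0)\cdot(\rr'-\rr).
\enq
Its zero set is thus compact, and its degree is that of this map, which is
$\pm1$ and independent of $\ell$. The last claim is Sard's theorem for the maps
$\rr\mapsto a(\rr)+a(\rr+\DD_\ell)$. $\square$

The initial ground state satisfies Eq.~(\ref{tail}) with $\xx_\alpha=\rr_\alpha$.
To see this, put $\varrho=|\rr-\rr_\alpha|$ and $H=(-\nabla^2+\varrho^2)/2$. The
interaction term is bounded, while $h_\nu=\varrho^\nu e^{-\varrho^2/2}$ obeys
$Hh_\nu=[\nu+D/2+O(\varrho^{-2})]h_\nu$. For large $\nu$, the functions $h_\nu$ and
$h_{-\nu}$ are therefore a supersolution and a subsolution at large $\varrho$. The
maximum principle confines $f_\alpha$ between positive multiples of them.

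Theorem 2 thus applies in two situations. For arbitrary $U_{\alpha\beta}\ge0$, it
applies directly after state-dependent momentum kicks $\pp_\alpha$. If only the
$U_{\alpha\alpha}$ are nonzero, one may instead move all traps to the origin at
$t=0$. Each cloud then oscillates rigidly \cite{dobson1994}, with
$\xx_\alpha=\rr_\alpha\cos t$ and $\pp_\alpha=-\rr_\alpha\sin t$, and the theorem
applies whenever $\sin2t\ne0$. In both situations, the charge of a given set of
zeros protects it against small changes of $t$ and of the couplings.

For an ideal gas with equal populations and equal $|\rr_\alpha|$, we have
$a_\alpha=(\xx_\alpha-\xx_0)\cdot\rr$. The pulse
$T_{a\alpha}\propto e^{2\pi ia\alpha/(D+1)}$ gives
$\kappa_\alpha=e^{2\pi i\alpha/(D+1)}$. There is then exactly one point defect for
each $\ell$, at
\beq
\rr(t)=-\rr'(t)=\frac{\pi}{\sin t}\sum_{\alpha=1}^D
\Big(\ell_\alpha+\frac{\alpha}{D+1}\Big){\bf b}_\alpha ,
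\enq
where ${\bf b}_\alpha\cdot(\rr_\beta-\rr_0)=\delta_{\alpha\beta}$. This lattice
contracts as the clouds approach. It uses three BECs for $\pi_3$ and four for
$\pi_5$, and Theorem 1 shows that fewer cannot give these integer charges.

With more BECs, collisions can produce any pattern.

\medskip\noindent
{\bf Theorem 3.} {\it Let $B$ and $B'$ be disjoint closed $D$-dimensional balls.
Every smooth matrix function on $B\times B'$ is a $C^1$ limit of correlation
matrices of finitely many independent, uniformly polarized Gaussian BECs,
$\Psi_{\alpha a}=\chi_{\alpha a}\exp(-|\rr-\xx_\alpha|^2/2+i\pp_\alpha\cdot\rr)$.}
\medskip

{\it Proof.} Divide by the common factor $e^{-(r^2+r'^2)/2}$. Each BEC then
contributes a positive multiple of
$\chi_a^*\chi_b\,e^{\xx\cdot{\bf R}+i\pp\cdot\DD}$, with ${\bf R}=\rr+\rr'$ and
$\DD=\rr'-\rr$. The matrices $\chi_a^*\chi_b$ span all matrices over $\mathbb C$,
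so it suffices to treat scalars. Let ${\cal C}$ be the $C^1$ closure of the
nonnegative combinations of these exponentials. It is closed under sums and
products.

The range $K$ of $\DD$ is compact and convex and omits zero, so it is disjoint
from $-K$. Choose a smooth real function $\varphi$ of compact support, equal to
$1$ near $K$ and $0$ near $-K$. Let $\beta$ be a sufficiently narrow smooth bump
at zero with unit integral. For any complex $c$, the function
$h=\beta/\epsilon+\epsilon c\varphi$ satisfies
\beq
\int h^*({\bf y})h({\bf y}+\DD)\,d^Dy=c+O(\epsilon^2)
\enq
in $C^1(K)$. The left side is an integral of $e^{i\pp\cdot\DD}$ against a
nonnegative, rapidly decreasing weight proportional to $|\hat h(\pp)|^2$, so it
lies in ${\cal C}$. Hence ${\cal C}$ contains all complex constants and is a
closed complex algebra. Differentiating in $\xx$ and $\pp$ shows that it contains
all polynomials, which are dense. $\square$

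In an ideal gas, any $\xx_\alpha$ and $\pp_\alpha$ can be reached at a given time
with $\sin t\ne0$ by one sudden displacement of each trap. All charges in
Table~\ref{tab} can therefore be created by colliding vortex-free clouds.

Furthermore, every closed oriented submanifold of codimension two in
$\mathbb R^{2D}$ is a regular zero set of a complex function \cite{kirby1989}, and
such sets are stable under small $C^1$ changes. Up to a small deformation, every
oriented knotted surface in four dimensions, and every oriented knotted
four-manifold in six, thus occurs as the entire coherence vortex set in a box.
This last step follows the approximation-and-stability method used for ordinary
vortices by Enciso and Peralta-Salas \cite{enciso}.

{\it Detection.} --
Reference~\cite{lundh2012} averages phase factors measured against a reference BEC,
which yields an approximate correlation function. If the amplitudes are kept, the
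charge can be obtained exactly from finitely many shots.

Suppose that each shot records $\sum_\alpha e^{i\Theta_\alpha}\Psi_{\alpha a}$ in
all selected spin states, up to one overall phase, and that the $\Theta_\alpha$ are
independent and uniform. Averaging over $S$ shots gives $G_S=A^\dagger WA'$, where
$W_{\alpha\beta}$ is the sample mean of $e^{i(\Theta_\beta-\Theta_\alpha)}$. Since
$A\rho^{-1/2}$ and $A'\rho'^{-1/2}$ are isometries,
\beq
\|\rho^{-1/2}(G_S-G)\rho'^{-1/2}\|\le\|W-1\|
\enq
at all points of the box at once.

Let $\delta\in(0,1]$ be the least singular value of $\rho^{-1/2}G\rho'^{-1/2}$ on
the boundary. If $\|W-1\|<\delta$, the straight path from $G$ to $G_S$ is regular
there, and the charges agree. Now $W$ is an average of independent positive
matrices with norm $M$ and mean $1$. The matrix Chernoff inequality
\cite{tropp2012} then gives
\beq
{\rm Prob}(\text{wrong charge})\le2M\exp\!\left(-\frac{S\delta^2}{3M}\right).
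\enq
By the same homotopy, imaging errors and condensate depletion do not affect the
charge as long as the total normalized error stays below $\delta$.

{\it Concluding remarks.} --
Higher-dimensional coherence defects of the kind proposed in
Ref.~\cite{lundh2012} exist, and each type appears at a sharp number of
independent BECs. An observed charge thus certifies a lower bound on the number of
occupied orbitals. Theorem 1 uses only Eq.~(\ref{g}), so it also applies to the
coherent modes of partially coherent light.

The results have definite limits. The integer thresholds hold for any sphere
lying in a box where $\rho$ and $\rho'$ are invertible, since Eq.~(\ref{dual})
needs nothing more. The $Z_2$ threshold for $2\times2$ matrices is proved only for
box boundaries. The dynamics is at the mean-field level, and with strong
interactions between components, existence is proved only for short times after a
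kick. Theorem 3 bounds neither the number of BECs nor the fringe contrast. How many
BECs a given knotted surface requires remains open.

\end{document}
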